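\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ej}[thm]{Example}

\newcommand{\dg}{\mathscr{D}\!\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title{\textbf{Duality functors for multiple vector bundles\\ of arbitrary rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
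We determine the relations between the dualization operations of $n$-fold vector bundles without assuming finite rank: the fibres may be any Banach or Fr\'echet spaces. On a class of fibres closed under dualization, these operations generate either a free monoid or a submonoid of one of finitely many explicit extensions of $S_{n+1}$ by an abelian group. Arens regularity decides which. For triple vector bundles there are exactly eight possibilities, one of which is the group of order 96 found by Gracia-Saz and Mackenzie.
\end{abstract}

\section*{Introduction.}

An $n$-fold vector bundle can be dualized in $n$ directions $X_1,\dots,X_n$, and one may ask when two sequences of dualizations have the same effect. For double vector bundles of finite rank, Mackenzie \cite{M99,M05} found the relation $X_1X_2X_1=X_2X_1X_2$, which with $X_i^2=1$ gives the group $S_3$. Gracia-Saz and Mackenzie \cite{GM09} recast the question as one about natural isomorphism of functors, and proved that the group $\dg_3$ for triple vector bundles has order 96 and is a nonsplit extension of $S_4$ by the Klein group. In \cite{GM12} they showed that $\dg_n$ is an extension of $S_{n+1}$ by $\zz_2^{(n+1)(n-2)/2}$, and described the kernel by graphs on $n+1$ vertices.

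These results assume finite rank, and the purpose of this paper is to remove that assumption. Of course $X_i^2=1$ must be given up when the fibres are not reflexive, so that the dualizations generate only a monoid. But the two sides of Mackenzie's relation still produce the same side bundles and the same core, and the question is which relations of this kind survive.

We answer it for every $n\geq2$ and every nonzero class $\T$ of fibre types which is closed under dualization. Write $\dg_n(\T)$ for the monoid of duality functors. There is a dichotomy, governed by the regularity, in the sense of Arens \cite{Arens}, of bilinear forms on certain pairs of fibres. If one such form is irregular, there are no relations at all: $\dg_n(\T)$ is free on $X_1,\dots,X_n$ (Theorem \ref{thm:free}). Otherwise the braid relations hold, and equality of two words is decided by counting the steps of a walk on $n+1$ vertices (Theorem \ref{thm:regular}). In this case $\dg_n(\T)$ embeds in its group of fractions, which is an extension of $S_{n+1}$ by a group $\zz^r\times\zz_2^d$, with
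$$
r=0,\quad n+1,\quad \binom n2\quad\text{or}\quad\binom{n+1}2 .
$$
We list the groups which occur, and show that the extension never splits when $r>0$ (Theorem \ref{thm:structure}). The monoid is finite precisely when all fibres are reflexive. The finite groups obtained are $\dg_n$ and certain quotients of it, which arise when enough building bundles vanish. Table \ref{table:triple} displays the result for triple vector bundles and gives the exact range of validity of the theorem of \cite{GM09}.

From \cite{GM09} we take the principle that a duality functor is detected by its action on statomorphisms, and from \cite{GM12} the use of graphs, which here acquire integer multiplicities. The link with functional analysis is that dualization acts on an elementary statomorphism as minus an Arens adjoint. Extensions of multilinear maps to second duals, and their dependence on the order of the variables, go back to Arens and to Aron and Berner \cite{AB}; see \cite{KVP} for the trilinear case. We need them on duals of all orders.

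In \S\ref{sect:review} we set up multiple vector bundles of arbitrary rank and their duals. In \S\ref{sect:df} we give a criterion for two words to define the same functor, and illustrate it in the double case. The dichotomy is proved in \S\ref{sect:closed}, and the monoids are calculated in \S\ref{sect:monoid}. In \S\ref{sect:fixed} we drop the closure condition and show that, for a single arbitrary choice of fibres, equality of functors is governed by finitely many obstructions.

\section{Review of multiple vector bundles}
\label{sect:review}

We work with the real convenient vector spaces of \cite{KM}; the reader may take them all to be Banach spaces. We write $Z^*$ for the space of bounded linear functionals on $Z$, and $Z^{(k)}$ for the $k$th dual. Bounded multilinear maps are smooth and obey the exponential law, and the canonical map $\kappa=\kappa_Z\colon Z\to Z^{**}$ is a bornological embedding \cite[Chap.~I]{KM}. We call $Z$ \emph{reflexive} if $\kappa$ is onto. Since $\kappa_Z^*\kappa_{Z^*}=\id$, the dual of a reflexive space is reflexive.

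By a \emph{space} we mean a convenient vector space which satisfies the converse: it is reflexive if its dual is. Every dual has this property, being a retract of its own second dual. So does every Fr\'echet space $Z$. Indeed $Z$ is complete, hence closed, in $Z^{**}$ for the topology of uniform convergence on equicontinuous sets. If $Z\neq Z^{**}$, the Hahn--Banach theorem shows that $\kappa_Z^*$ is not injective, and so $\kappa_{Z^*}$ is not onto.

Let $(Z_I)_{I\in P}$ be a finite family of spaces and $F$ a bounded multilinear form on their product. For $I\in P$ the \emph{Arens extension} of $F$ in the variable $I$ is
$$
F^I(x,y)=\langle x,F(\,\cdot\,,y)\rangle,\qquad x\in Z_I^{**},
$$
where $y$ stands for the other variables. For a word $w$ in the alphabet $P$, define $F^w$ by applying the letters from left to right. Write $F\circ_If$ for the result of substituting a bounded linear map $f$ in the variable $I$. The definition gives
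\begin{equation}\label{eq:arens}
\begin{gathered}
F^I\circ_I\kappa=F,\qquad (F\circ_If)^I=F^I\circ_If^{**},\\
(F\circ_If)^J=F^J\circ_If\quad(J\neq I).
\end{gathered}
\end{equation}

A pair $(Z_1,Z_2)$ is \emph{regular} if $B^{12}=B^{21}$ for every bounded bilinear form $B$ on $Z_1\times Z_2$. For Banach spaces this is equivalent to the weak compactness of every bounded operator $Z_1\to Z_2^*$; see, for example, \cite[Theorem 2.1]{MV}.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item If $(Z_I,Z_J)$ is regular, then $F^{IJ}=F^{JI}$ for every $F$.
\item If $(F^w)^{IJ}=(F^w)^{JI}$ for some word $w$, then $F^{IJ}=F^{JI}$. In particular, if $(Z_1^{(2s)},Z_2^{(2t)})$ is regular, so is $(Z_1,Z_2)$.
\item A pair with a reflexive member is regular.
\item If $(Z,Z^*)$ is regular, then $Z$ is reflexive.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), fix the remaining variables. For (ii), note that $F$ is obtained from $F^w$ by substituting linear maps, and apply \eqref{eq:arens}. For (iii), use $B^{12}\circ_1\kappa=B^2=B^{21}\circ_1\kappa$. For (iv), let $B$ be the pairing on $Z\times Z^*$. Then $B^{12}(x,y)=\langle y,x\rangle$ and $B^{21}(x,y)=\langle\kappa_{Z^*}\kappa_Z^*y,x\rangle$. If these agree, $\kappa_{Z^*}$ is onto.
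\end{proof}

The next lemma allows us to isolate individual letters in the middle of a word.

\begin{lem}\label{lem:delete}
Let $w^-$ be obtained from $w$ by deleting some letters. There are bounded linear maps $j_I$ such that, for every $F$, substituting the $j_I$ in $F^w$ gives $F^{w^-}$. The map $j_I$ depends only on $Z_I$, on the number of occurrences of $I$ in $w$, and on which of them (first, second, \dots) are deleted. It is the identity if none is deleted, and a composite of maps $\kappa$ if all are.

Consequently, if $w'$ is a rearrangement of $w$, an equality $F^w=F^{w'}$ persists when the same occurrences of each letter are deleted from both words.
\end{lem}

\begin{proof}
Start with all $j_I=\id$ and read $w$ from the left. On reading a retained letter $I$, replace $j_I$ by $j_I^{**}$. On reading a deleted letter $I$, replace $j_I$ by $\kappa\circ j_I$. By \eqref{eq:arens} the assertion holds at each stage for the part of $w$ which has been read.
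\end{proof}

Now fix $n\geq2$ and a nonempty manifold $M$. Put $m=n+1$ and $[n]=\{0,1,\dots,n\}$, and let $S_m$ be the group of permutations of $[n]$. An \emph{index} is a nonempty proper subset $I$ of $[n]$, and $I^c$ is its complement. A \emph{partition} will always be a partition of $[n]$ into at least three blocks.

Suppose given vector bundles $E_I\to M$ for the indices with $0\notin I$, whose typical fibres $V_I$ are spaces. These are the \emph{building bundles}, and $V=(V_I)$ is the \emph{type}. For the other indices we put
$$
E_I=(E_{I^c})^*,\qquad V_I=(V_{I^c})^*\qquad(0\in I).
$$
The \emph{decomposed $n$-fold vector bundle} $\overline E$ is the fibre product of the building bundles. Its $i$th vector bundle structure has fibre coordinates $e_I$ with $i\in I$, and base coordinates $e_I$ with $i\notin I$.

A \emph{statomorphism} of $\overline E$ is a smooth map $\phi\colon\overline E\to\overline E$ over $M$ which is a morphism for all $n$ structures and is the identity on each building bundle. Such a map commutes with the scalings $e_J\mapsto(\prod_{i\in J}t_i)e_J$. Differentiating this condition at $t=0$, once in each $t_i$ with $i\in I$, gives
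\begin{equation}\label{eq:stato}
\phi(e)_I=e_I+\sum_{P\,\ni\, I^c}T_P\bigl(e_J: J\in P,\ J\neq I^c\bigr).
\end{equation}
Here the sum is over the partitions having $I^c$ as a block, and $T_P$ is a smooth field of bounded multilinear maps with values in $E_I$. Conversely, every such formula defines a statomorphism.

We call $\phi$ \emph{elementary, with partition $P$}, if all coefficients other than $T=T_P$ vanish. Let $O$ be the block of $P$ containing $0$. Then $\phi$ is determined by its \emph{form}
$$
F(e_J:J\in P)=\bigl\langle e_O,\,T(e_J:J\neq O)\bigr\rangle .
$$
Let $\F_P(V)$ be the set of forms on $\prod_{J\in P}V_J$ which arise in this way from bounded multilinear maps into $V_{O^c}$. It is nonzero exactly when $V_J\neq0$ for all $J\in P$, and we then say that $V$ \emph{supports} $P$.

An elementary statomorphism is inverted by changing the sign of $T$. The map \eqref{eq:stato} is a composite of elementary ones: add the terms one at a time, in order of decreasing $|I|$. So the statomorphisms form a group generated by the elementary ones.

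\begin{defin}
An \emph{$n$-fold vector bundle} with building bundles $E_I$ is a manifold $E\to M$ with a maximal atlas of \emph{local decompositions} $E|_{M'}\to\overline E|_{M'}$, over open sets $M'\subseteq M$, whose transition maps are statomorphisms. A \emph{statomorphism} between two such bundles, with the same building bundles, is a map over $M$ which is a statomorphism in local decompositions.
\end{defin}

In finite rank this is equivalent to the usual definition \cite{GR,HJ}.

Let $1\leq i\leq n$ and $\tau=(0\,i)$. The dual of the $i$th structure of $\overline E$ is the fibre product of the $E_I$ over all indices with $i\notin I$. We regard it as a decomposed bundle $\overline E^{X_i}$ by placing $E_I$ at the index $\tau I$. Passing to complements, we have for all indices
\begin{equation}\label{eq:dual}
(E^{X_i})_{\tau I}=\begin{cases}E_I^{**}&\text{if } i\in I,\ 0\notin I,\\ E_I&\text{otherwise.}\end{cases}
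\end{equation}
For an isomorphism $\phi$ of $i$th structures, let $\phi^{X_i}$ be the inverse of its transpose.

\begin{lem}\label{lem:dual}
Let $\phi$ be elementary, with partition $P$ and form $F$, and let $O$ and $J$ be the blocks containing $0$ and $i$. Then $\phi^{X_i}$ is elementary, with partition $\tau P$. Its form is $F$ if $J=O$, and $-F^J$ if $J\neq O$.
\end{lem}

\begin{proof}
If $J=O$, the formula for $\phi$ involves only base coordinates, and $\phi^{X_i}$ has the same formula. Otherwise $\phi$ adds $T(e_J,y)$ to $e_{O^c}$, where $e_J$ and $e_{O^c}$ are fibre coordinates and $y$ consists of base coordinates. The coordinates dual to $e_J$ and $e_{O^c}$ are $e_{J^c}$ and $e_O$. So $\phi^{X_i}$ adds $-\langle e_O,T(\,\cdot\,,y)\rangle$ to $e_{J^c}\in E_J^*$ and changes nothing else. Pairing this term with an element of $E_J^{**}$ gives $-F^J$.
\end{proof}

It follows that $\phi^{X_i}$ is a statomorphism whenever $\phi$ is. Hence, for any $E$, the dual $E^{X_i}$ of the $i$th structure is an $n$-fold vector bundle, with atlas obtained by dualizing that of $E$. Thus $X_i$ is a functor on the category of $n$-fold vector bundles over $M$ and statomorphisms. In finite rank it is the functor of \cite{GM09,GM12}, made covariant by taking inverses.

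\section{Duality functors}
\label{sect:df}

Let $W=X_{i_1}\cdots X_{i_\ell}$ be a word, applied from left to right, and write $V^W$ for the type of $E^W$. Put
$$
\sigma_t=(0\,i_1)\circ\dots\circ(0\,i_t),\qquad v_t=\sigma_t(0),\qquad\pi(W)=\sigma_\ell .
$$
The map $\pi$ is a homomorphism onto $S_m$. Since $v_t=\sigma_{t-1}(i_t)$, the words correspond bijectively to the walks $0=v_0,v_1,\dots,v_\ell$ in the complete graph on $[n]$.

The walk \emph{enters} $I$ at time $t$ if $v_{t-1}\notin I$ and $v_t\in I$. Let $a_I(W)$ be the number of such times, and $c_I(W)$ the number of steps between $I$ and $I^c$, in either direction. With $1_I$ the indicator function of $I$,
\begin{equation}\label{eq:ac}
2a_I(W)=c_I(W)+1_I(v_\ell)-1_I(0).
\end{equation}
For a partition $P$, let $w_P(W)$ be the word which lists in order the blocks entered by the walk, and let $c_P(W)$ be its length.

\begin{prop}\label{prop:action}
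Let $\sigma=\pi(W)$. Then $(E^W)_{\sigma^{-1}I}=E_I^{(2a_I(W))}$ for every index $I$. If $\phi$ is elementary with partition $P$ and form $F$, then $\phi^W$ is elementary with partition $\sigma^{-1}P$ and form
$$
(-1)^{c_P(W)}F^{w_P(W)} .
$$
\end{prop}

\begin{proof}
The index $\sigma_{t-1}^{-1}I$ contains $i_t$ and not $0$ exactly when the walk enters $I$ at time $t$. Now use \eqref{eq:dual}, Lemma \ref{lem:dual} and induction on $\ell$.
\end{proof}

Every building bundle of $E^W$ is therefore an iterated dual of a building bundle of $E$. As in finite rank, we identify a bundle with reflexive fibre with its second dual by $\kappa$. This is compatible with duals, since $(\kappa_Z^*)^{-1}=\kappa_{Z^*}$ for reflexive $Z$. We also identify all zero bundles, and we make no other identifications.

Two words $W,W'$ are \emph{comparable on $V$} if, for $E$ of type $V$, the building bundles of $E^W$ and $E^{W'}$ are thereby identified at each index. By Proposition \ref{prop:action} and \eqref{eq:ac}, this means that
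\begin{equation}\label{eq:comp}
\begin{aligned}
\pi(W)^{-1}I&=\pi(W')^{-1}I&&\text{whenever } V_I\neq0,\\
c_I(W)&=c_I(W')&&\text{whenever $V_I$ is not reflexive.}
\end{aligned}
\end{equation}
Both conditions are unchanged on replacing $I$ by $I^c$, so we may let $I$ run over all indices.

\begin{defin}
The words $W$ and $W'$ are \emph{equal on $V$} if they are comparable on $V$ and, as functors on the $n$-fold vector bundles of type $V$, are naturally isomorphic through statomorphisms.
\end{defin}

This is the notion of equality introduced in \cite{GM09}. Let $u_P(W)$ be the word obtained from $w_P(W)$ by deleting all letters $I$ for which $V_I$ is reflexive. If $W,W'$ are comparable on $V$, then $u_P(W')$ is a rearrangement of $u_P(W)$.

\begin{thm}\label{thm:criterion}
Two words $W,W'$ which are comparable on $V$ are equal on $V$ if and only if, for every partition $P$ supported by $V$,
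\begin{enumerate}
\item $c_P(W)\equiv c_P(W')\pmod 2$, and
\item $F^{u_P(W)}=F^{u_P(W')}$ for all $F\in\F_P(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:delete}, our identifications turn $F^{w_P(W)}$ into $F^{u_P(W)}$. By Proposition \ref{prop:action}, we therefore have $\phi^W=\phi^{W'}$ for an elementary $\phi$ exactly when, at each point of $M$, its form satisfies
\begin{equation}\label{eq:forms}
(-1)^{c_P(W)}F^{u_P(W)}=(-1)^{c_P(W')}F^{u_P(W')}.
\end{equation}

Suppose (i) and (ii) hold. Then $\phi^W=\phi^{W'}$ for all elementary statomorphisms, and hence for all statomorphisms, of $\overline E$ over any open set. So for a local decomposition $\psi$ of $E$, the map $(\psi^{W'})^{-1}\circ\psi^W$ does not depend on $\psi$. These maps glue to a statomorphism $E^W\to E^{W'}$. It is natural, because the composite of a statomorphism with a local decomposition is a local decomposition.

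Conversely, suppose given a natural isomorphism, and let $s$ be its component at the decomposed bundle with trivial building bundles $M\times V_I$. Let $\phi$ be elementary with constant form $F\in\F_P(V)$, where $P$ is supported by $V$. Then $s\circ\phi^W=\phi^{W'}\circ s$. By \eqref{eq:comp}, $\phi^W$ and $\phi^{W'}$ have the same partition, say $\{I^c,J_1,\dots,J_k\}$ with $0\notin I$. Let their coefficients be $T$ and $T'$. Take a point $e$ whose coordinates vanish except at $J_1,\dots,J_k$. Applying \eqref{eq:stato} to $s$ gives $s(e)_{J_p}=e_{J_p}$ for each $p$, and
\begin{align*}
s(\phi^W(e))_I&=s(e)_I+T(e_{J_1},\dots,e_{J_k}),\\
\phi^{W'}(s(e))_I&=s(e)_I+T'(e_{J_1},\dots,e_{J_k}).
\end{align*}
Hence $T=T'$, which is \eqref{eq:forms}. Both extensions in \eqref{eq:forms} restrict to $F$, so taking $F\neq0$ gives (i), and (ii) follows.
\end{proof}

\begin{ej}\label{ej:double}
Let $n=2$ and suppose that the core $V_{12}$ is nonzero. The only partition has blocks $0,1,2$. The words $X_1X_2X_1$ and $X_2X_1X_2$ have walks $0,1,2,0$ and $0,2,1,0$, so they are comparable on every type. They are equal on $V$ exactly when $F^{120}=F^{210}$, or equivalently $F^{12}=F^{21}$, for all $F\in\F_P(V)$. Taking $T(x,y)=B(x,y)z$, with $0\neq z\in V_{12}$, we see that \emph{Mackenzie's relation holds on $V$ if and only if the pair of side fibres $(V_1,V_2)$ is regular.} For instance it holds when both are $c_0$, and fails when they are $c_0$ and $\ell^1$.
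\end{ej}

\section{Classes closed under duality}
\label{sect:closed}

A \emph{closed class} is a class $\T$ of types, not all zero, such that $V^{X_i}\in\T$ for all $V\in\T$ and all $i$. Write $W\equiv W'$ if the two words are equal on every $V\in\T$.

\begin{defin}
The \emph{duality monoid} $\dg_n(\T)$ is the monoid of words in $X_1,\dots,X_n$ modulo $\equiv$.
\end{defin}

That $\equiv$ respects concatenation will be evident from the two theorems below. When $\T$ consists of all finite-dimensional types, $\dg_n(\T)$ is the group $\dg_n$.

We attach three invariants to $\T$. Let $\N$ be the set of indices $I$ such that $V_I$ is not reflexive for some $V\in\T$. Let $\PP$ be the set of partitions supported by some $V\in\T$. Finally, call $\T$ \emph{regular} if $(V_I,V_J)$ is regular whenever $V\in\T$ and $I,J$ are distinct blocks of a partition supported by $V$.

Since $\pi$ is onto, Proposition \ref{prop:action} shows that $\N$ and $\PP$ are invariant under $S_m$. Also $\N$ is closed under complements.

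\begin{lem}\label{lem:necessary}
If $W\equiv W'$, then
\begin{equation}\label{eq:conditions}
\begin{gathered}
\pi(W)=\pi(W'),\qquad c_I(W)=c_I(W')\quad(I\in\N),\\
c_P(W)\equiv c_P(W')\pmod2\quad(P\in\PP).
\end{gathered}
\end{equation}
If in addition $\N\neq\emptyset$, the two words have the same length.
\end{lem}

\begin{proof}
The indices $I$ with $V_I\neq0$ for some $V\in\T$ form a nonempty $S_m$-invariant set, so they include all indices of some size $k$. As $S_m$ acts faithfully on these, \eqref{eq:comp} gives $\pi(W)=\pi(W')$. The other conditions come from \eqref{eq:comp} and Theorem \ref{thm:criterion}. For the last statement, note that a word of length $\ell$ satisfies
\begin{equation}\label{eq:length}
\sum_{|I|=k}c_I(W)=2\binom{m-2}{k-1}\ell\qquad(1\leq k\leq n).
\end{equation}
Apply this with $k$ the size of a member of $\N$.
\end{proof}

We will use the word $R=X_1^2X_2^2\cdots X_n^2$. It has $\pi(R)=1$, and its walk $0,1,0,2,\dots,0,n,0$ enters every index.

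\begin{thm}\label{thm:free}
If $\T$ is not regular, then $\dg_n(\T)$ is the free monoid on $X_1,\dots,X_n$.
\end{thm}

\begin{proof}
Choose $V\in\T$, a partition $P$ supported by $V$, and distinct blocks $I,J$ with $(V_I,V_J)$ not regular. By Lemma \ref{lem:reg}(iii), neither $V_I$ nor $V_J$ is reflexive.

Suppose that $W\equiv W'$ for two distinct words. They have the same length, by Lemma \ref{lem:necessary}. So their walks agree up to a time at which both are at a vertex $v$, and then step to distinct vertices $a$ and $b$ respectively. Since $P$ has a third block, there is $\rho\in S_m$ with
$$
a\in\rho^{-1}I,\qquad b\in\rho^{-1}J,\qquad v\notin\rho^{-1}(I\cup J).
$$
Choose a word $Y$ with $\pi(Y)=\rho$, and replace $V,P,I,J$ by $V^Y$, $\rho^{-1}P$, $\rho^{-1}I$, $\rho^{-1}J$. The new pair is still not regular, by Lemma \ref{lem:reg}(ii). We may thus assume that $a\in I$, $b\in J$ and $v\notin I\cup J$.

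Take a bilinear form on $V_I\times V_J$ whose two extensions differ, and multiply it by a nonzero functional in each remaining variable. This gives a form $G$ on $\prod_{H\in P}V_H$ with $G^{IJ}\neq G^{JI}$. It need not belong to $\F_P(V)$, so we pass to $V^R\in\T$ and put $F=G^{w_P(R)}$.

The last letter of $w_P(R)$ is the block $O$ containing $0$. Put $k=a_O(R)$, which equals $a_{O^c}(R)$ because the walk is closed. Then $F$ is the extension in the variable $O$ of a form in which this variable ranges over $V_O^{(2k-2)}$. That form may be read as a multilinear map of the other variables, with values in
$$
V_O^{(2k-1)}=V_{O^c}^{(2k)}=(V^R)_{O^c},
$$
and $F$ is the form associated to this map. Hence $F\in\F_P(V^R)$. By Lemma \ref{lem:reg}(ii), $F^{IJ}\neq F^{JI}$.

Since $W$ and $W'$ are equal on $V^R$, we have $F^{u_P(W)}=F^{u_P(W')}$. These two words are rearrangements of each other, and they begin with $pI$ and $pJ$ for a common word $p$. Delete from each all letters except the first $I$ and the first $J$ after $p$. The same occurrences are retained in both, and the resulting words are $IJ$ and $JI$. Lemma \ref{lem:delete} gives $F^{IJ}=F^{JI}$, a contradiction.
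\end{proof}

\begin{thm}\label{thm:regular}
If $\T$ is regular, then $W\equiv W'$ if and only if \eqref{eq:conditions} holds.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{lem:necessary}. Assume \eqref{eq:conditions} and let $V\in\T$. The words are comparable on $V$ and satisfy condition (i) of Theorem \ref{thm:criterion}.

Let $I,J$ be distinct blocks of a partition $P$ supported by $V$. For every $k$ the type $V^{R^k}$ lies in $\T$ and supports $P$, and its spaces at $I$ and $J$ are even duals of $V_I$ and $V_J$ of order at least $2k$. By Lemma \ref{lem:reg}(ii), all the pairs $(V_I^{(2s)},V_J^{(2t)})$ are therefore regular. By Lemma \ref{lem:reg}(i), $F^w$ is unchanged when two adjacent letters of $w$ are exchanged. Since $u_P(W')$ is a rearrangement of $u_P(W)$, condition (ii) of Theorem \ref{thm:criterion} holds.
\end{proof}

The words $X_iX_jX_i$ and $X_jX_iX_j$ have the same permutation, and their walks traverse the same triangle. So we obtain:

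\begin{cor}
For a closed class the following are equivalent: it is regular; all the relations $X_iX_jX_i\equiv X_jX_iX_j$ hold; there is at least one relation between distinct words.
\end{cor}

\section{The monoid $\dg_n(\T)$}
\label{sect:monoid}

We now make Theorem \ref{thm:regular} explicit. Let $\Ed$ be the set of edges $[ab]$ of the complete graph on $[n]$. We think of $\gamma\in\zz^\Ed$ as a graph with multiplicities $\gamma_{ab}$, and write $|\gamma|$ for their sum. Let $c_I(\gamma)$ be the sum over the edges between $I$ and $I^c$, and $c_P(\gamma)$ the sum over the edges joining different blocks of $P$. Let $\Omega$ be the sum of all the edges.

If $\gamma(W)=\sum_t[v_{t-1}v_t]$, then $c_I(W)=c_I(\gamma(W))$ and $c_P(W)=c_P(\gamma(W))$. The map $W\mapsto(\gamma(W),\pi(W))$ is a homomorphism into $\zz^\Ed\rtimes S_m$, and it sends $X_i$ to $x_i=([0i],(0\,i))$. Let $\Gamma_n$ be the group generated by the $x_i$.

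Let $K\subseteq\zz_2^\Ed$ consist of the graphs with all degrees even and an even number of edges. This is the group by which \cite{GM12} describes the kernel in finite rank. Let $L$ be its inverse image in $\zz^\Ed$.

\begin{prop}\label{prop:Gamma}
The kernel of the surjection $\Gamma_n\to S_m$ is $L$, and $\dim K=\frac12(n+1)(n-2)$.
\end{prop}

\begin{proof}
The conjugates of $x_1^2=(2[01],1)$ generate $2\zz^\Ed$. So every element of $\Gamma_n$ has the form
\begin{equation}\label{eq:normal}
(2\delta,1)\,(\gamma(W),\pi(W)),\qquad\delta\in\zz^\Ed .
\end{equation}
If $\pi(W)=1$, the walk is closed and has even length. Hence the kernel lies in $L$.

The $\binom n2$ triangles through $0$ are a basis of the graphs modulo 2 with even degrees, and $K$ consists of the sums of an even number of them. This gives the dimension. Two of these triangles with a common edge add up to a 4-cycle, and any two are joined by a chain of such pairs. So the 4-cycles span $K$. For $n\geq3$,
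$$
(x_1x_2x_1x_3)^2=\bigl([01]+[13]+[32]+[20]+2[12]+2[03],\,1\bigr),
$$
and its conjugates give all 4-cycles modulo 2. For $n=2$ we have $K=0$.
\end{proof}

Define
\begin{align*}
K_\PP&=\{\gamma\in K: c_P(\gamma)=0\text{ in }\zz_2\text{ for all }P\in\PP\},\\
\Lambda&=\{\gamma\in L:\ \gamma\bmod2\in K_\PP,\ \ c_I(\gamma)=0\text{ for all }I\in\N\}.
\end{align*}
Then $\Lambda$ is normal in $\Gamma_n$. The next two propositions determine it.

\begin{prop}\label{prop:rank}
The rank $r$ of the system $c_I(\gamma)=0$, $I\in\N$, and its rational solutions, are as follows.
\begin{enumerate}
\item If $\N=\emptyset$, then $r=0$.
\item If $\N$ consists of the indices of sizes $1$ and $n$, the solutions are the graphs with all degrees zero, and $r=n+1$.
\item If $\N$ consists of the indices of size $m/2$, with $m$ even, the solutions are $\gamma_{ab}=y_a+y_b$ with $\sum_ay_a=0$, and $r=\binom n2$.
\item In all other cases the only solution is $0$, and $r=\binom{n+1}2$.
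\end{enumerate}
\end{prop}

\begin{proof}
In (ii) the equations say that the degrees vanish. A linear relation between the degrees has coefficients satisfying $\lambda_a+\lambda_b=0$ for all $a\neq b$, and is trivial because $m\geq3$.

Suppose that $\N$ contains the indices of a size $k$ with $2\leq k\leq m-2$, and let $\gamma$ be a solution. Given distinct vertices $a,b,p,q$, choose a set $H$ of $k-2$ other vertices. Abbreviating $H\cup\{a,p\}$ to $Hap$, we have
$$
0=(c_{Hap}-c_{Haq}-c_{Hbp}+c_{Hbq})(\gamma)=-2(\gamma_{ap}-\gamma_{aq}-\gamma_{bp}+\gamma_{bq}).
$$
So $y_a=\frac12(\gamma_{ab}+\gamma_{ap}-\gamma_{bp})$ does not depend on $b$ and $p$, and $\gamma_{ab}=y_a+y_b$. For a graph of this form,
$$
c_I(\gamma)=(m-2|I|)\sum_{a\in I}y_a+|I|\sum_{a\in[n]}y_a .
$$
For $|I|=m/2$ this vanishes exactly when $\sum y_a=0$. The solution space in (iii) therefore has dimension $n$, and $r=\binom{n+1}2-n=\binom n2$. If instead it vanishes for all indices of some size other than $m/2$, then $y$ is constant, and so zero. This gives (iv).
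\end{proof}

For $A\subseteq[n]$, let $\beta(A)\in\zz_2^\Ed$ be the complete bipartite graph between $A$ and its complement. For even $m$ put
$$
D=\{\beta(A):|A|\text{ even}\},\qquad D^+=D\cup\{\beta(A)+\Omega:|A|\text{ odd}\}.
$$
These have dimensions $m-2$ and $m-1$. Let $o(P)$ be the number of blocks of $P$ of odd size.

\begin{prop}\label{prop:signs}
If no member of $\PP$ has a block with more than one element, then $K_\PP=K$. Otherwise $K_\PP=0$, except in the following cases.
\begin{enumerate}
\item If $m\equiv1\pmod4$ and $o(P)\equiv1\pmod4$ for all $P\in\PP$, then $K_\PP=\{0,\Omega\}$.
\item Suppose that $m$ is even and no $P\in\PP$ has blocks of both parities. Then $K_\PP=D^+$ if $m\equiv2\pmod4$ and every nonzero $o(P)$, $P\in\PP$, is $2$ modulo $4$; and $K_\PP=D$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We calculate in $\zz_2$. For the partition into singletons, $c_P(\gamma)=|\gamma|$, which gives the first statement.

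Otherwise, given distinct vertices $a,b,p,q$, invariance provides $P\in\PP$ with $a,p$ in a block $I$, with $b$ in another block $J$, and with $q$ in a third. Then
$$
c_P(\gamma)+c_{(a\,b)P}(\gamma)=\sum_{v\in(I\cup J)\setminus\{a,b\}}(\gamma_{av}+\gamma_{bv}).
$$
Add to this the same identity for $(p\,q)P$. For $\gamma\in K_\PP$ we get $\gamma_{ap}+\gamma_{bp}+\gamma_{aq}+\gamma_{bq}=0$. Thus $\gamma$ sums to zero over every 4-cycle, and so has the same sum $\epsilon$ over every triangle through $0$. Taking $A=\{a\neq0:\gamma_{0a}\neq\epsilon\}$ gives $\gamma=\beta(A)+\epsilon\Omega$.

It remains to see which graphs of this form lie in $K_\PP$. Write $P(a)$ for the block containing $a$. Then
\begin{align*}
\deg_v\gamma&=m\,1_A(v)+|A|+\epsilon(m-1),\\
|\gamma|&=(m-1)|A|+\epsilon\tbinom m2,\\
c_P(\gamma)&=\sum_{a\in A}(m-|P(a)|)+\epsilon\tbinom{o(P)}2 .
\end{align*}

If $m$ is odd, even degrees force $1_A$ to be constant, so $\gamma=\epsilon\Omega$. Now $\Omega\in K$ exactly when $m\equiv1\pmod4$. As $o(P)$ is odd, $c_P(\Omega)=0$ exactly when $o(P)\equiv1\pmod4$.

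If $m$ is even, $\gamma\in K$ exactly when $|A|=\epsilon$ and either $\epsilon=0$ or $m\equiv2\pmod4$. The sum in the formula for $c_P$ counts the elements of $A$ in the union of the odd blocks. Suppose some $P\in\PP$ has blocks of both parities. By invariance, for $\gamma\in K_\PP$ the set $A$ meets all indices of a certain size with the same parity. So $1_A$ is constant, $\epsilon=0$ and $\gamma=0$. If all blocks of $P$ are even, then $c_P(\gamma)=0$. If all are odd, then $o(P)$ is even and $c_P(\gamma)=\epsilon\bigl(1+\binom{o(P)}2\bigr)$. This gives (ii).
\end{proof}

\begin{thm}\label{thm:structure}
Let $\T$ be a regular closed class.
\begin{enumerate}
\item $\dg_n(\T)$ is the submonoid of $\Gamma_n/\Lambda$ generated by the $x_i$. The whole group is obtained from it by inverting one central element.
\item There is a short exact sequence
$$
1\longrightarrow L/\Lambda\longrightarrow\Gamma_n/\Lambda\longrightarrow S_{n+1}\longrightarrow1,
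$$
with $L/\Lambda\cong\zz^r\times\zz_2^d$ for some $d$. The number of elements represented by words of length at most $\ell$ lies between two positive multiples of $\ell^r$, for $\ell\geq1$.
\item $\dg_n(\T)$ is finite if and only if all the spaces in all types of $\T$ are reflexive. It is then a group, an extension of $S_{n+1}$ by $K/K_\PP$.
\item If $\dg_n(\T)$ is infinite, the sequence in {\rm(ii)} does not split.
\end{enumerate}
Conversely, every $S_m$-invariant set $\N$ of indices which is closed under complements, together with every $S_m$-invariant set $\PP$ of partitions, arises from a regular closed class of Banach types.
\end{thm}

\begin{proof}
(i) The first statement is Theorem \ref{thm:regular} combined with Proposition \ref{prop:Gamma}. For each edge $[ab]$ choose words $Y,Y'$ with $\pi(Y)\{0,1\}=\{a,b\}$ and $\pi(YY')=1$. The word $YX_1^{2k}Y'$ maps to $(\gamma(YY')+2k[ab],1)$. Multiplying these words over all edges, we find a graph $\gamma_0$ such that
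\begin{equation}\label{eq:positive}
(\gamma_0+2\delta,1)\ \text{ is the image of a word whenever all }\delta_{ab}\geq0 .
\end{equation}
The same then holds with $2\gamma_0$ in place of $\gamma_0$. So for large $k$ the central element $z=(2k\Omega,1)$ is the image of a word. By \eqref{eq:normal}, every element of $\Gamma_n$ becomes the image of a word on multiplication by a high power of $z$.

(ii) The $c_I$ and the $c_P$ embed $L/\Lambda$ in $\zz^\N\times\zz_2^\PP$. Its rank is $r$, since $L$ has finite index in $\zz^\Ed$. The class of a word is determined by its permutation, by finitely many parities, and by $r$ of the numbers $c_I\in[0,\ell]$. This gives the upper bound. For the lower bound, choose $r$ edges which are independent modulo the solutions in Proposition \ref{prop:rank}. Distinct $\delta$ supported on these edges give distinct elements in \eqref{eq:positive}, and the corresponding words have length $|\gamma_0|+2|\delta|$.

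(iii) By (ii) the monoid is finite exactly when $r=0$, that is, when $\N=\emptyset$. Then $L/\Lambda=K/K_\PP$, and a submonoid which generates a finite group is the whole group.

(iv) Formula \eqref{eq:length} holds for any graph $\gamma$, with $|\gamma|$ in place of $\ell$. So if $\N\neq\emptyset$, the homomorphism $(\gamma,\sigma)\mapsto|\gamma|$ descends to $\Gamma_n/\Lambda\to\zz$. Its parity is that of $\sigma$, as one sees on the generators. Every lift of a transposition therefore has infinite order.

For the converse we take unions of closed classes. A type with just one nonzero building space supports no partition. The closed class which it generates contributes to $\N$ the orbits of one index and its complement if that space is $\ell^1$, and nothing if it is $\rr$. Next, given $P$, let $V_I=\rr$ if $I$ or $I^c$ is a block of $P$, and $V_I=0$ otherwise. No index with $V_I\neq0$ is properly contained in a block of $P$. So the complement of a block of $P$ cannot occur in a supported partition, and $V$ supports $P$ alone. The class which it generates contributes the orbit of $P$ to $\PP$, and nothing to $\N$. All these classes are regular, and so are their unions.
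\end{proof}

The simplest case is that in which all fibres are drawn from one stock of spaces.

\begin{cor}
Let $\mathfrak F$ be a class of spaces which is closed under duals and has a nonzero member, and let $\T$ consist of all types with building spaces in $\mathfrak F$. If all members of $\mathfrak F$ are reflexive, then
$$
\dg_n(\T)=\Gamma_n/2\zz^\Ed=\dg_n,
$$
of order $2^{(n+1)(n-2)/2}(n+1)!$. Otherwise $\dg_n(\T)$ is free.
\end{cor}

\begin{proof}
In the first case $\T$ is regular, $\N$ is empty and $\PP$ contains all partitions. If $n\geq3$ and $P$ consists of $\{a,b\}$ and singletons, then $c_P(\gamma)=|\gamma|-\gamma_{ab}$, so $K_\PP=0$. If $n=2$, then $K=0$. Thus $\Lambda=2\zz^\Ed$, and this applies in particular to finite-dimensional spaces. In the second case take a nonreflexive $Z\in\mathfrak F$ and a type with $V_1=Z$, $V_2=Z^*$ and no zero space, and apply Lemma \ref{lem:reg}(iv).
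\end{proof}

For $n=2$ there are three possibilities: $S_3$, the submonoid of $\Gamma_2$ generated by $x_1,x_2$, and the free monoid. The braid group on three strands maps onto $\Gamma_2$, and the pure braid group, whose abelianization is $\zz^3$, maps onto $L\cong\zz^3$. So $\Gamma_2$ is the braid group modulo the commutator subgroup of the pure braids.

\begin{thm}\label{thm:triple}
For closed classes of triple vector bundles there are exactly eight possibilities for the relation $\equiv$: the free case, and the seven distinct cases in Table \ref{table:triple}. The monoid has order $96$ if and only if all fibres are reflexive and some type supports a partition with three blocks.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
Nonreflexive fibres & some $P\in\PP$ & no $P\in\PP$\\
occur in & has three blocks & has three blocks\\
\hline\hline
no building bundle & $\zz_2^2$ & $0$\\ \hline
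$E_{12},E_{13},E_{23}$ only & $\zz^3\times\zz_2^2$ & $\zz^3$\\ \hline
$E_1,E_2,E_3,E_{123}$ only & $\zz^4\times\zz_2^2$ & $\zz^4$\\ \hline
both families & $\zz^6$ & $\zz^6$\\ \hline
\end{tabular}
\caption{The kernel $L/\Lambda$ of the map to $S_4$, for regular classes.\label{table:triple}}
\end{table}

\begin{proof}
Here $K\cong\zz_2^2$. A partition with three blocks has sizes $2,1,1$, so $K_\PP=0$ in the first column and $K_\PP=K$ in the second. The ranks come from Proposition \ref{prop:rank}, and $\Lambda=0$ in the last row. The torsion subgroup of $L/\Lambda$ is the image in $K/K_\PP$ of the graphs in $L$ on which all $c_I$, $I\in\N$, vanish. In the second row these include $[02]+[03]-[12]-[13]$, and in the third they include $[02]-[03]-[12]+[13]$. Each is a 4-cycle modulo 2, so by invariance the image is all of $K/K_\PP$.
\end{proof}

The first entry of the table is the nonsplit extension of \cite{GM09}.

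\begin{ej}
The classes used to prove the converse in Theorem \ref{thm:structure} have many zero fibres, but all the ranks also occur for classes which contain every finite-dimensional type. Choose classes $\mathfrak F_1,\dots,\mathfrak F_n$ of Banach spaces, containing the finite-dimensional ones, such that duals of members of $\mathfrak F_k$ lie in $\mathfrak F_{m-k}$. The types with $V_I\in\mathfrak F_{|I|}$ form a closed class. It is regular provided that the pairs in $\mathfrak F_k\times\mathfrak F_l$ are regular for $k+l\leq n$.

Let $\mathfrak C$ be the class of spaces isomorphic to the space of continuous functions on a compact Hausdorff space; it is closed under second duals. Let $\mathfrak L$ consist of the spaces whose duals lie in $\mathfrak C$. Let $\mathfrak Q$ consist of the spaces of finite codimension in their second duals; it is closed under duals and contains the nonreflexive space of James \cite{James}. By Pe\l czy\'nski's theorem \cite{Pel}, a bounded operator from a member of $\mathfrak C$ to a Banach space containing no copy of $c_0$ is weakly compact. Duals of members of $\mathfrak C$ or $\mathfrak Q$ contain no such copy, so all pairs in $\mathfrak C\times\mathfrak C$ and $\mathfrak C\times\mathfrak Q$ are regular.

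In the following regular classes, any $\mathfrak F_k$ not named consists of the finite-dimensional spaces. Taking $\mathfrak F_1=\mathfrak C$ and $\mathfrak F_n=\mathfrak L$ gives $r=n+1$. For odd $n$, taking $\mathfrak F_{m/2}=\mathfrak Q$ gives $r=\binom n2$. For $n\geq4$, taking $\mathfrak F_2=\mathfrak C$ and $\mathfrak F_{n-1}=\mathfrak L$ gives the whole group $\Gamma_n$. For $n=3$, the choice $(\mathfrak F_1,\mathfrak F_2,\mathfrak F_3)=(\mathfrak C,\mathfrak Q,\mathfrak L)$ does the same.
\end{ej}

\section{Prescribed fibres}
\label{sect:fixed}

We return to a single type $V$. Comparability, and condition (i) of Theorem \ref{thm:criterion}, can be read off from the walks. We show that condition (ii) also depends on only finitely many data.

Fix a partition $P$ supported by $V$, and consider words in the blocks $I$ for which $V_I$ is not reflexive. Write $u\sim u'$ if $u'$ is a rearrangement of $u$ and $F^u=F^{u'}$ for all $F\in\F_P(V)$.

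\begin{thm}\label{thm:fixed}
For each pair of distinct letters there is a finite set $\mathcal O_{IJ}=\mathcal O_{JI}$ of words with the following property. We have $u\sim u'$ if and only if $u$ can be turned into $u'$ by moves
$$
sIJt\longmapsto sJIt,
$$
in each of which $s$ contains no member of $\mathcal O_{IJ}$ as a subsequence. In particular, for each fixed type $V$, equality of words on $V$ is decidable.
\end{thm}

\begin{proof}
Call $s$ an \emph{obstruction} for $I,J$ if $sIJ\not\sim sJI$. By Lemma \ref{lem:delete}, a word which contains an obstruction as a subsequence is an obstruction. Higman's lemma \cite{Higman} states that any set of words in a finite alphabet has only finitely many minimal members for the subsequence order. Let $\mathcal O_{IJ}$ be the set of minimal obstructions. A move is then allowed exactly when $sIJ\sim sJI$, and so allowed moves preserve $\sim$.

Write $\approx$ for the equivalence generated by the moves. It is preserved by appending a letter. We show by induction on the length that $u\sim u'$ implies $u\approx u'$. If both words end in the same letter, delete it and apply the induction hypothesis.

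Otherwise $u=u_1J$ and $u'=u_1'I$ with $I\neq J$. Let $s$ be $u_1'$ with its last $J$ deleted, and let $s'$ be $u_1$ with its last $I$ deleted. Deleting from $u$ and $u'$ the last $J$, the last $I$, or both, we get
$$
u_1\sim sI,\qquad s'J\sim u_1',\qquad s'\sim s .
$$
By induction, $u\approx sIJ$ and $u'\approx s'JI\approx sJI$. Hence $sIJ\sim u\sim u'\sim sJI$. So the move $sIJ\mapsto sJI$ is allowed, and $u\approx u'$.

The last statement follows from Theorem \ref{thm:criterion}, since there are finitely many partitions and a word has finitely many rearrangements.
\end{proof}

The theorem does not compute the sets $\mathcal O_{IJ}$, which depend on the spaces. They are empty when $V$ belongs to a regular closed class, by the proof of Theorem \ref{thm:regular}. We conclude by showing that a minimal obstruction need not be the empty word, so that a relation can hold on a type and fail on one of its duals. The failure of regularity to pass to second duals, on which this rests, is a known phenomenon; compare \cite{AGGM}.

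\begin{ej}
Let $n=2$, and let $Z$ be the $c_0$-sum of the finite-dimensional spaces $\ell^1_k$, $k\geq1$. Take $V_1=V_2=Z$ and $V_{12}=c_0$. The dual $Z^*$ is separable and has the Schur property, so every bounded operator $Z\to Z^*$ is compact. By Example \ref{ej:double}, $W=X_1X_2X_1$ and $W'=X_2X_1X_2$ are equal on $V$.

Let $B_k(x,y)=\sum_{p\leq q}x_py_q$ on $\ell^1_k$, and let $F$ be the form of the map $T(x,y)=(B_k(x_k,y_k))_k$. The space $Z^{**}$ is the $\ell^\infty$-sum of the $\ell^1_k$, and
$$
F^{120}(g,x,y)=\bigl\langle g,(B_k(x_k,y_k))_k\bigr\rangle,\qquad g\in(\ell^\infty)^*,\quad x,y\in Z^{**}.
$$
Let $g$ be the limit along a free ultrafilter. Let $z^p\in Z^{**}$ have the $p$th unit vector in each summand with $k\geq p$, and zero in the others. Then $F^{120}(g,z^p,z^q)$ is $1$ for $p\leq q$ and $0$ for $p>q$. At a weak$^*$ cluster point $z\in Z^{(4)}$ of the $z^p$ we therefore have
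$$
F^{12012}(g,z,z)=0,\qquad F^{12021}(g,z,z)=1 .
$$
So $120$ is an obstruction for the letters $1,2$, although the empty word is not. The words $WW$ and $WW'$ are not equal on $V$, and by Theorem \ref{thm:free} the closed class generated by $V$ has a free duality monoid.
\end{ej}

\end{document}
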